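\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.35in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\sign}{\mathrm{sign}}

\subjclass[2020]{05B15, 05A16, 60B20.}
\keywords{Alon-Tarsi conjecture, Latin squares, Gaussian determinants}

\title{A short proof of square-root cancellation for Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among the $L(n)$ Latin squares of order $n$, let $D(n)$ be the excess of even squares over odd ones. Alpoge proved, using the representation theory of $\SU(n)$, that $|D(n)|\leq L(n)^{\frac12+o(1)}$. We show that
$$|D(n)|\leq (3n/4)^{n^2/2}\qquad (n\geq 2),$$
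which improves the sharper of his two estimates by a factor exponential in $n^2$. The proof consists of the Cauchy-Schwarz inequality, the base-times-height formula for the determinant of a Gaussian matrix, and the arithmetic mean-geometric mean inequality. Both of Alpoge's exact identities are recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be the $n\times n$ matrix of ones. In a \emph{Latin square} of order $n$, each symbol $s\in\{1,\ldots,n\}$ occurs once in every row and once in every column, so it occupies the graph of a permutation $\sigma_s$. Thus Latin squares correspond to tuples $(\sigma_1,\ldots,\sigma_n)$ whose permutation matrices add up to $J$. A square is \emph{even} or \emph{odd} according as
$$(-1)^{\binom n2}\,\sign(\sigma_1)\cdots\sign(\sigma_n)$$
is $1$ or $-1$. Write $L(n)$ for the number of squares, and $D(n):=L^{\mathrm{even}}(n)-L^{\mathrm{odd}}(n)$ for the number of even squares minus the number of odd ones. If $X=(X_{ij})$ is a matrix of variables, then multiplying out $n$ copies of its determinant gives, as in Stones \cite{stones},
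\begin{equation}\label{coefficient}
(-1)^{\binom n2}D(n)=\text{the coefficient of }\prod_{i,j}X_{ij}\text{ in }\det(X)^n.
\end{equation}

Exchanging two rows of a square reverses the sign of every $\sigma_s$, so $D(n)=0$ for odd $n\geq3$. The interest of the even case comes from the following conjecture.

\begin{conj}[Alon-Tarsi \cite{alontarsi}]
$D(n)\neq0$ for every even $n$.
\end{conj}

Drisko \cite{drisko} and Glynn \cite{glynn} settled the orders $p+1$ and $p-1$, respectively, for odd primes $p$. In the other direction, Alpoge \cite{alpoge} proved that $|D(n)|\leq L(n)^{\frac12+o(1)}$, and more precisely that
\begin{equation}\label{old bound}
|D(n)|\leq L(n)^{\frac12}\cdot C^{n^2(1+o(1))}.
\end{equation}
His first argument gives $C=2e^{1/4}=2.568\ldots$ and his second gives $C=4/\sqrt e=2.426\ldots$. Both depend on expanding an exponential integral over $\SU(n)$ by means of Schur-Weyl duality and the hook-length formula. The later switching arguments of Cavenagh-Wanless \cite{cavenaghwanless} and Kwan-Petrova-Sawhney \cite{kps} treat finer parity statistics. They give $D(n)=o(L(n))$, but not square-root cancellation.

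Our starting point is the identity behind Alpoge's first argument, which we prove from scratch in Section \ref{identity section}. Below, $\alpha$ ranges over $n\times n$ matrices of nonnegative integers, and we set $X^\alpha:=\prod X_{ij}^{\alpha_{ij}}$, $\alpha!:=\prod\alpha_{ij}!$, and $|\alpha|:=\sum\alpha_{ij}$.

\begin{thm}\label{identity}
Fix an integer $k\geq0$ and write $\det(X)^k=\sum_\alpha c_\alpha X^\alpha$. Then
$$\sum_\alpha c_\alpha^2\,\alpha!=\prod_{j=1}^n j(j+1)\cdots(j+k-1)=\prod_{j=0}^{n-1}\frac{(k+j)!}{j!}.$$
\end{thm}

Alpoge takes $k=n$ and keeps a single term of the sum. We take $k=n/2$ instead. This beats both values of $C$ at once, and the product needs no asymptotic evaluation.

\begin{cor}\label{main}
For every $n\geq2$,
$$|D(n)|\leq\left(\frac{3n}{4}\right)^{n^2/2}\leq L(n)^{\frac12}\cdot\left(\frac{e\sqrt3}{2}\right)^{n^2}.$$
In particular \eqref{old bound} holds with $C=e\sqrt3/2=2.354\ldots$, and $|D(n)|\leq L(n)^{\frac12+o(1)}$.
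\end{cor}

\begin{proof}[Proof of Corollary \ref{main}]
We may assume that $n=2k$. Since $\det(X)^n=\det(X)^k\cdot\det(X)^k$, it follows from \eqref{coefficient}, Cauchy-Schwarz, and Theorem \ref{identity} that
$$|D(n)|=\Bigg|\sum_{\alpha\in\{0,1\}^{n\times n}}c_\alpha c_{J-\alpha}\Bigg|\leq\sum_{\alpha\in\{0,1\}^{n\times n}}c_\alpha^2\leq\prod_{j=1}^n\prod_{i=0}^{k-1}(j+i).$$
The product has $n^2/2$ factors, whose average is $\frac{n+1}2+\frac{k-1}2=\frac{3n}4$. The arithmetic mean-geometric mean inequality now gives the first bound.

To restate this bound in terms of $L(n)$, we use the classical estimate\footnote{This is the only result we quote. It does not involve signs, and it is the lower half of the asymptotic formula for $L(n)$ that serves the same purpose in \cite{alpoge}.} $L(n)\geq(n!)^{2n}/n^{n^2}$ \cite[Theorem 17.2]{vanlintwilson}. As $n!\geq(n/e)^n$, it gives
\begin{equation}\label{count}
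n^{n^2/2}\leq L(n)^{\frac12}\cdot e^{n^2},
\end{equation}
which is the second bound. By \eqref{count} we also have $n^2=o(\log L(n))$, and the last assertion follows.
\end{proof}

\begin{remark}\label{hadamard}
If one wants $|D(n)|\leq L(n)^{\frac12+o(1)}$ without regard to the value of $C$, even Theorem \ref{identity} can be skipped. Let $Z$ be an $n\times n$ matrix with independent entries uniform on the unit circle. The monomials $Z^\alpha$ are orthonormal, and $|\det Z|\leq n^{n/2}$ by Hadamard's inequality, so \eqref{coefficient} and \eqref{count} give
$$|D(n)|=\left|\E\big[\det(Z)^n\,\overline{Z^J}\big]\right|\leq n^{n^2/2}\leq L(n)^{\frac12}\cdot e^{n^2}=L(n)^{\frac12+o(1)}.$$
\end{remark}

Alpoge's second argument rests on a formula for the individual coefficients $c_\alpha$. Our bound does not need it, but it follows quickly from our proof of Theorem \ref{identity}, so we include it.\footnote{The case $\alpha=J$ yields the Kumar-Landsberg \cite{kumarlandsberg} reformulation of the Alon-Tarsi conjecture as the nonvanishing of an integral.}

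\begin{cor}\label{integral}
Let $dU$ be the Haar probability measure on $\SU(n)$. In the notation of Theorem \ref{identity}, every $\alpha$ with $|\alpha|=kn$ satisfies
$$c_\alpha\,\alpha!=\Bigg(\prod_{j=0}^{n-1}\frac{(k+j)!}{j!}\Bigg)\int_{\SU(n)}U^\alpha\,dU.$$
\end{cor}

\section{Proof of Theorem \ref{identity}}\label{identity section}

\begin{proof}[Proof of Theorem \ref{identity}]
A standard Gaussian vector $z\in\C^j$ has density $\pi^{-j}e^{-\|z\|^2}$, so its coordinates in any orthonormal basis are independent standard Gaussians in $\C$. In polar coordinates,
\begin{equation}\label{moment}
\E\|z\|^{2k}=\frac{\int_0^\infty r^{2k+2j-1}e^{-r^2}\,dr}{\int_0^\infty r^{2j-1}e^{-r^2}\,dr}=j(j+1)\cdots(j+k-1).
\end{equation}
Let $G$ be an $n\times n$ matrix of independent standard complex Gaussians. We show that both sides of the theorem equal $\E|\det G|^{2k}$.

For $j=1$, rotation invariance and \eqref{moment} give $\E[z^a\bar z^b]=a!\,\delta_{ab}$. By independence,
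\begin{equation}\label{orthogonality}
\E\big[G^\alpha\,\overline{G^\beta}\big]=\alpha!\,\delta_{\alpha\beta},
\end{equation}
and hence $\E|\det G|^{2k}=\sum_\alpha c_\alpha^2\,\alpha!$.

Next, volume is base times height, so $|\det G|=h_1\cdots h_n$, where $h_j$ is the distance from column $j$ to the span of columns $j+1,\ldots,n$. Condition on those later columns. Almost surely the orthogonal complement of their span has dimension $j$, and $h_j$ is the length of the projection of column $j$ onto it. Thus the conditional expectation of $h_j^{2k}$ is the constant \eqref{moment}. Integrating out columns $1,2,\ldots,n$ in that order, we get
\begin{equation}\label{determinant}
\E|\det G|^{2k}=\prod_{j=1}^n j(j+1)\cdots(j+k-1),
\end{equation}
as required.
\end{proof}

\section{Proof of Corollary \ref{integral}}

\begin{proof}[Proof of Corollary \ref{integral}]
Put $I_\alpha:=\int_{\SU(n)}U^\alpha\,dU$. We claim that the polynomial
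$$Q(X):=\int_{\SU(n)}(UX)^\alpha\,dU-I_\alpha\det(X)^k$$
is zero. It vanishes on $\SU(n)$ by invariance of Haar measure. Being homogeneous, it therefore vanishes on all unitary matrices. So the entire function $H\mapsto Q(e^{iH})$ vanishes on the Hermitian matrices. These are the real points of $\C^{n\times n}$ in suitable linear coordinates, so the function vanishes identically. The matrices $e^{iH}$ with $H\in\C^{n\times n}$ cover a neighborhood of the identity, and the claim follows.

For $U\in\SU(n)$, the matrix $UG$ has the same distribution and the same determinant as $G$. Thus, by \eqref{orthogonality},
$$c_\alpha\,\alpha!=\E\big[G^\alpha\,\overline{\det(G)^k}\big]=\E\big[(UG)^\alpha\,\overline{\det(G)^k}\big].$$
Averaging over $U$ and using the claim gives $c_\alpha\,\alpha!=I_\alpha\,\E|\det G|^{2k}$. Now apply \eqref{determinant}.
\end{proof}

\section{Acknowledgements}

The statements of Theorem \ref{identity} and Corollary \ref{integral}, and the idea of using the former to bound $D(n)$, are taken from Alpoge \cite{alpoge}. The ingredients of Section \ref{identity section} are classical: \eqref{orthogonality} is the basic relation in Bargmann's space of entire functions \cite{bargmann}, and the distribution of $|\det G|^2$ was found by Goodman \cite{goodman}. Theorem \ref{identity} is also a special case of the norm formulas of Faraut-Kor\'anyi \cite{farautkoranyi}, and a consequence of Cayley's identity (see \cite{css}). The average in Remark \ref{hadamard} is Cauchy's coefficient formula, and is analogous to Stones's expression \cite{stones} for $D(n)$ as a signed sum of $\det(A)^n$ over $(0,1)$-matrices $A$. What this note adds is the estimate at $k=n/2$ in Corollary \ref{main}, together with the observation in Remark \ref{hadamard} that Hadamard's inequality already gives the exponent $\frac12$. We know of no earlier source for either.

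\end{document}
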